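\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\title[Ambient Chow rings from a single section]{Ambient Chow Rings of Debarre--Voisin Fourfolds from a Single Nowhere-Vanishing Section}
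\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Akazawa's theorem that, on every smooth
Debarre--Voisin fourfold \(Y\subset\Gr(6,10)\), the Chow classes coming
from the Grassmannian form the ring \(\Q[H,\zeta]/(H\zeta,\zeta^2-11H^4)\)
and inject into cohomology. All the relations follow from the vanishing
of one top Chern class on a tower of projective bundles over \(Y\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth complex projective variety \(X\), let \(\CH^*(X)\) be its
\emph{Chow ring} with rational coefficients. The \emph{cycle class map}
\[
\cl:\CH^i(X)\longrightarrow H^{2i}(X,\Q)
\]
can have a very large kernel, so it is natural to look for subrings on
which it loses no information. Beauville and Voisin found one on every
projective K3 surface \(S\): products of two divisors and the class
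\(c_2(T_S)\) all lie on a single line in \(\CH^2(S)\) \cite{BV}.
The expected generalization to \emph{hyperk\"ahler varieties} was
formulated by Beauville for divisors \cite{Beauville}, and by Voisin in
the following form \cite[Conjecture~1.3]{VoisinChow}.

\begin{conjecture}[Beauville--Voisin]\label{conj:bv}
On a projective hyperk\"ahler variety \(X\), a polynomial in divisor
classes and the classes \(c_i(T_X)\) that vanishes in cohomology also
vanishes in \(\CH^*(X)\).
\end{conjecture}

Among the known cases are Fano varieties of lines on cubic fourfolds
\cite{VoisinChow}, very general double EPW sextics \cite{Ferretti},
generalized Kummer varieties \cite{Fu}, and double EPW quartics
\cite{Mazzanti}.

This paper concerns \emph{Debarre--Voisin fourfolds}. Fix a complex
vector space \(V\) of dimension ten and put \(G=\Gr(6,V)\). A trivector
\(\sigma\in\bigwedge^3V^\vee\) cuts out the zero scheme
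\[
Y_\sigma=\{W\in G\mid \sigma|_W=0\},
\]
which is hyperk\"ahler when it is smooth of dimension four \cite{DV}.
For such a fourfold \(Y\), the image of \(\CH^*(G)\to\CH^*(Y)\) is the
\emph{ambient Chow ring} \(\CH^*_\amb(Y)\). With \(\cQ\) the
tautological quotient bundle on \(Y\), put
\[
h=c_1(\cQ),\qquad z=44c_2(\cQ)-19h^2.
\]
Our aim is a simpler proof of the main theorem of \cite{Akazawa}.

\begin{theorem}[Akazawa]\label{thm:main}
For every \(\sigma\) such that \(Y=Y_\sigma\) is smooth of dimension
four, the assignments \(H\mapsto h\) and \(\zeta\mapsto z\) define an
isomorphism of graded rings
\[
\Q[H,\zeta]/(H\zeta,\ \zeta^2-11H^4)\xrightarrow{\ \sim\ }\CH^*_\amb(Y),
\qquad \deg H=1,\quad \deg\zeta=2,
\]
and \(\cl\) embeds this ring in \(H^*(Y,\Q)\). Thus \(h^3\) spans
\(\CH^3_\amb(Y)\) and \(h^4\) spans \(\CH^4_\amb(Y)\).
\end{theorem}

\begin{corollary}[Akazawa]\label{cor:bv}
Conjecture~\ref{conj:bv} holds for smooth Debarre--Voisin fourfolds of
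Picard number one, and hence for the very general one.
\end{corollary}

The theorem amounts to two relations in codimension three and two more
in codimension four. In \cite{Akazawa} they come from three different
sources. The first is the symplectic form. The second is Voisin's
theorem on the Chow groups of a hyperplane section of \(\Gr(3,10)\)
\cite{VoisinGeneralized}, combined with the weak Lefschetz theorem and
Schubert calculus. The third is a nowhere-vanishing section on a
Grassmann bundle, whose top Chern class is pushed forward by means of a
Schur expansion and a Gysin formula.

We obtain all four relations from one dimension count: for general
\(\sigma\), no contraction \(\sigma(v,-,-)\) with \(v\ne0\) has rank at
most four. Besides the basic properties of Chern classes, we need only
the projective bundle formula and specialization of rational
equivalence. The proof does not use that \(Y\) is hyperk\"ahler, nor any
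previously computed intersection number, and its one calculation is
written out in the text.

The idea of pushing forward the top Chern class of a bundle with a
nowhere-vanishing section is taken from \cite[Section~3.3]{Akazawa},
where it gives one relation. What is new here is a different section,
which gives them all. The rank condition behind it is known from the
study of the Peskine variety; Benedetti and Song \cite{BS} describe the
divisor \(\mathcal D^{1,6,10}\) of trivectors for which it fails.
The short formal deductions in Sections~\ref{sec:ring}
and~\ref{sec:applications} follow \cite{Akazawa}.

\subsection*{Organization of the paper}

Section~\ref{sec:preliminaries} recalls the two standard tools.
Section~\ref{sec:relations} constructs the section and extracts the four
relations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ring},
and Section~\ref{sec:applications} records its consequences.

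\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

Let \(B^\circ\subset\bigwedge^3V^\vee\) be the set of \(\sigma\) for
which \(Y_\sigma\) is smooth of dimension four, and let \(Y=Y_\sigma\)
with \(\sigma\in B^\circ\). Write \(\cU\) for the tautological subbundle
of rank six on \(Y\), and \(u_j=c_j(\cU^\vee)\). From
\(c(\cU)c(\cQ)=1\) we get \(u_1=h\) and \(c_2(\cQ)=h^2-u_2\), so
\begin{equation}\label{eq:z}
z=25h^2-44u_2.
\end{equation}
The Chern classes of the tautological subbundle generate \(\CH^*(G)\),
and \(\CH^j(Y)=0\) for \(j>4\). Hence \(h,u_2,u_3,u_4\) generate
\(\CH^*_\amb(Y)\).

We omit pullbacks from the notation, and write \([\gamma]_k\) for the
part of a class \(\gamma\) in codimension \(k\).

\subsection{Projective bundles and push-forwards}

Let \(\pi:\bP(\cF)\to X\) be the bundle of lines in a vector bundle
\(\cF\) of rank \(r\) on a smooth variety, and let \(y=c_1(\cO(1))\).
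By \cite[Sections~3.1--3.3]{Fulton}, the classes \(1,y,\dots,y^{r-1}\)
form a basis of \(\CH^*(\bP(\cF))\) over \(\CH^*(X)\), and
\begin{equation}\label{eq:projective}
\sum_j c_j(\cF)\,y^{r-j}=0,\qquad
\pi_*y^m=\bigl[c(\cF)^{-1}\bigr]_{m-r+1}.
\end{equation}
For a bundle \(\cM\) of rank five on \(X\), we have
\(c_5(\cM\otimes\cO(1))=\sum_jc_j(\cM)y^{5-j}\). The projection formula
therefore gives
\begin{equation}\label{eq:push}
\pi_*\bigl(y^k\,c_5(\cM\otimes\cO(1))\bigr)
=\bigl[c(\cM)\,c(\cF)^{-1}\bigr]_{k+6-r}.
\end{equation}

\subsection{Specialization}

\begin{lemma}\label{lem:specialization}
The set \(B^\circ\) is Zariski open. If \(\alpha\in\CH^*(G)\) restricts
to zero on \(Y_\sigma\) for general \(\sigma\), then it does so for
every \(\sigma\in B^\circ\).
\end{lemma}

\begin{proof}
Locally, \(Y_\sigma\) is defined by twenty equations in the
\(24\)-dimensional variety \(G\). By the Jacobian criterion and the
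properness of \(G\), the set \(B^\circ\) is open and the \(Y_\sigma\)
form a smooth projective family \(\mathcal Y\to B^\circ\). In a smooth
projective family over a smooth irreducible complex variety, a cycle
that is rationally trivial on the very general fiber is rationally
trivial on every fiber; see \cite[Lemma~3.2]{VoisinBook} and
\cite[Section~20.3]{Fulton}. Apply this to the pullback of \(\alpha\)
to \(\mathcal Y\).
\end{proof}

\section{Chow relations from a rank condition}\label{sec:relations}

\subsection{A nowhere-vanishing section}

\begin{lemma}\label{lem:rank}
For general \(\sigma\), the alternating form \(\sigma(v,-,-)\) has rank
greater than four for every nonzero \(v\in V\).
\end{lemma}

\begin{proof}
For a line \(L=\C v\), contraction with \(v\) maps
\(\bigwedge^3V^\vee\) linearly onto the \(36\)-dimensional space
\(\bigwedge^2(V/L)^\vee\). A form of rank at most four on \(V/L\) is
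pulled back from a four-dimensional quotient, so these forms depend on
at most \(\dim\Gr(5,9)+\binom42=26\) parameters. The pairs
\((L,\sigma)\) violating the statement thus form a closed subset of
codimension at least ten in \(\bP^9\times\bigwedge^3V^\vee\). Its image
in \(\bigwedge^3V^\vee\) is a proper closed subset.
\end{proof}

Take \(\sigma\in B^\circ\) as in Lemma~\ref{lem:rank}, and consider the
tower of projective bundles
\[
P_2=\{L\subset W\subset W_7\subset W_8\}
\xrightarrow{\ \pi_2\ }P_1=\{L\subset W\subset W_7\}
\xrightarrow{\ \pi_1\ }P=\{L\subset W\}.
\]
Here \(W\in Y\), and \(L,W_7,W_8\) are subspaces of \(V\) of dimensions
\(1,7,8\). Denoting their tautological bundles by \(\cL,\cW_7,\cW_8\),
we have \(P=\bP_Y(\cU)\), \(P_1=\bP_P(\cQ)\), and
\(P_2=\bP_{P_1}(V/\cW_7)\). The respective hyperplane classes are
\[
x=-c_1(\cL),\qquad y_1=-c_1(\cW_7/\cU),\qquad y_2=-c_1(\cW_8/\cW_7).
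\]
On \(P\), define a bundle of rank five and a polynomial by
\[
\cM=\cL^\vee\otimes(\cU/\cL)^\vee,\qquad f(y)=\sum_jc_j(\cM)\,y^{5-j}.
\]

\begin{lemma}\label{lem:section}
In \(\CH^{11}(P_2)\) we have \((x+y_1+y_2)f(y_1)f(y_2)=0\).
\end{lemma}

\begin{proof}
For \(v\in L\), the form \(\sigma(v,-,-)\) on \(W_8/L\) vanishes on
\(W/L\), because \(\sigma|_W=0\). So \(\sigma\) defines a section of the
rank-eleven bundle
\[
\cE=\cL^\vee\otimes
\Ker\Bigl(\textstyle\bigwedge^2(\cW_8/\cL)^\vee\longrightarrow
\bigwedge^2(\cU/\cL)^\vee\Bigr).
\]
At a zero of this section, the map \(V\to V^\vee\) given by
\(\sigma(v,-,-)\) would send \(W_8\) into its two-dimensional
annihilator. Since \(\dim V/W_8=2\), its rank would be at most four,
contrary to Lemma~\ref{lem:rank}. The section therefore has no zeros,
and \(c_{11}(\cE)=0\). The exact sequence
\[
0\longrightarrow\cL^\vee\otimes\textstyle\bigwedge^2(\cW_8/\cU)^\vee
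\longrightarrow\cE\longrightarrow\cM\otimes(\cW_8/\cU)^\vee
\longrightarrow0
\]
identifies \(c_{11}(\cE)\) with the stated product, as
\((\cW_8/\cU)^\vee\) has Chern roots \(y_1,y_2\).
\end{proof}

\subsection{Its push-forward}

Put \(d_k=[c(\cM)c(\cU)]_k\in\CH^k(P)\), and form the columns
\[
C_k=\begin{pmatrix}d_{k+2}\\ d_{k+4}+xd_{k+3}\end{pmatrix},
\qquad k\ge0.
\]

\begin{lemma}\label{lem:det}
For every \(k\ge0\), we have \(\det(C_0,C_k)=0\) in \(\CH^*(P)\).
\end{lemma}

\begin{proof}
Since \(c(\cQ)^{-1}=c(\cU)\) and \(c(V/\cW_7)^{-1}=c(\cU)(1-y_1)\),
formula \eqref{eq:push} reads
\[
\pi_{1*}\bigl(y_1^kf(y_1)\bigr)=d_{k+2},\qquad
\pi_{2*}\bigl(y_2^kf(y_2)\bigr)=d_{k+3}-y_1d_{k+2}.
\]
Applying \(\pi_{2*}\) to Lemma~\ref{lem:section}, we get
\[
0=f(y_1)\bigl((x+y_1)(d_3-y_1d_2)+d_4-y_1d_3\bigr)
=f(y_1)\bigl(d_4+xd_3-(y_1^2+xy_1)d_2\bigr).
\]
Multiply by \(y_1^k\) and apply \(\pi_{1*}\). The result is
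\(d_{k+2}(d_4+xd_3)=(d_{k+4}+xd_{k+3})d_2\).
\end{proof}

\subsection{The relations in codimensions three and four}

It remains to write out Lemma~\ref{lem:det} for \(k=1,2\).

\begin{lemma}\label{lem:relations}
For every \(\sigma\in B^\circ\), the following hold in
\(\CH^*(Y_\sigma)\):
\begin{equation}\label{eq:relations}
hu_2=\frac{25}{44}h^3,\qquad u_3=\frac5{22}h^3,\qquad
u_2^2=\frac{159}{484}h^4,\qquad u_4=\frac{35}{484}h^4.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:specialization}, we may take \(\sigma\) as in
Lemma~\ref{lem:rank}. Let \(a_1,\dots,a_6\) be the Chern roots of
\(\cU^\vee\), and let \(n_j\in\CH^{2j}(P)\) be the \(j\)-th elementary
symmetric function of the six classes \(-a_i(a_i+x)\). As \(\cM\) is the
kernel of \(\cL^\vee\otimes\cU^\vee\to\cL^\vee\otimes\cL^\vee\), and
\((1+x+a)(1-a)=1+x-a(a+x)\), we have
\begin{align*}
c(\cM)c(\cU)&=\frac{\prod_i(1+x+a_i)(1-a_i)}{1+2x}
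=\sum_j\frac{(1+x)^{6-j}}{1+2x}\,n_j\\
&=(1+4x+7x^2+6x^3+3x^4+x^6)+(1+3x+4x^2+2x^3+x^4)\,n_1\\
&\qquad+(1+2x+2x^2)\,n_2+n_3+(\text{terms of codimension}\ge7).
\end{align*}
Reading off \(d_2,\dots,d_6\) gives
\begin{gather*}
C_0=\begin{pmatrix}7x^2+n_1\\ 9x^4+7x^2n_1+n_2\end{pmatrix},\qquad
C_1=3x\begin{pmatrix}2x^2+n_1\\ x^4+2x^2n_1+n_2\end{pmatrix},\\
C_2=\begin{pmatrix}3x^4+4x^2n_1+n_2\\ x^6+3x^4n_1+4x^2n_2+n_3\end{pmatrix}.
\end{gather*}
We replace the last two columns by the simpler combinations
\[
xC_0-\tfrac13C_1=x^3\begin{pmatrix}5\\ 8x^2+5n_1\end{pmatrix},\qquad
x^2C_0-\tfrac53xC_1+C_2=\begin{pmatrix}n_2\\ 5x^6+n_3\end{pmatrix}.
\]
By Lemma~\ref{lem:det}, their determinants with \(C_0\) vanish:
\begin{align*}
R_1&:=x^3\bigl(11x^4+8x^2n_1+5n_1^2-5n_2\bigr)=0,\\
R_2&:=(7x^2+n_1)(5x^6+n_3)-(9x^4+7x^2n_1+n_2)\,n_2=0.
\end{align*}

Next we express \(R_1,R_2\) through the \(u_j\), which are the
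elementary symmetric functions of the \(a_i\). Since classes of
codimension greater than four on \(Y\) vanish, we have
\begin{align*}
n_1&=-hx+(2u_2-h^2),\\
n_2&=u_2x^2+(hu_2-3u_3)x+(u_2^2-2hu_3+2u_4),\\
n_3&=-u_3x^3+(4u_4-hu_3)x^2.
\end{align*}
Substituting, and discarding such classes again, we find
\begin{align*}
R_1={}&11x^7-8hx^6+(11u_2-3h^2)x^5+(10h^3-25hu_2+15u_3)x^4\\
&+(5h^4-20h^2u_2+10hu_3+15u_2^2-10u_4)x^3,\\
R_2={}&35x^8-5hx^7+(u_2-5h^2)x^6+(20u_3-2hu_2)x^5\\
&+(14h^2u_2-9hu_3-24u_2^2+10u_4)x^4.
\end{align*}
By \eqref{eq:projective}, the class
\(\rho=x^6-hx^5+u_2x^4-u_3x^3+u_4x^2\) is zero on \(P\). Division by
\(\rho\) leaves
\begin{align*}
&R_1-(11x+3h)\rho\\
&\qquad=2(5h^3-14hu_2+13u_3)x^4+(5h^4-20h^2u_2+13hu_3+15u_2^2-21u_4)x^3,\\
&R_2-(35x^2+30hx+25h^2-34u_2)\rho\\
&\qquad=(25h^3-66hu_2+55u_3)x^5+(-11h^2u_2+21hu_3+10u_2^2-25u_4)x^4.
\end{align*}
Both left-hand sides are zero, and \(1,x,\dots,x^5\) is a basis of
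\(\CH^*(P)\) over \(\CH^*(Y)\). Hence all four coefficients on the right
vanish. Those of codimension three give
\[
14hu_2-13u_3=5h^3,\qquad 66hu_2-55u_3=25h^3,
\]
whose unique solution is the first half of \eqref{eq:relations}. Those
of codimension four then give
\[
15u_2^2-21u_4=\frac{75}{22}h^4,\qquad 10u_2^2-25u_4=\frac{65}{44}h^4,
\]
whose unique solution is the second half.
\end{proof}

\begin{remark}
As an independent check, inserting \(\int_Yh^4=1452\) into
\eqref{eq:relations} gives the degrees \(825\), \(330\), \(477\),
\(105\) for \(h^2u_2\), \(hu_3\), \(u_2^2\), \(u_4\). These are the
intersection numbers found in \cite[(11)]{DV}.
\end{remark}

\section{The ambient Chow ring}\label{sec:ring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations \eqref{eq:z} and \eqref{eq:relations} give \(hz=0\) and
\[
z^2=625h^4-2200h^2u_2+1936u_2^2=(625-1250+636)h^4=11h^4.
\]
So the homomorphism in the statement is well defined. By the same
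equations, its image contains the generators \(h,u_2,u_3,u_4\), so it is
onto.

Both remaining assertions follow once its composite with \(\cl\) is
shown to be injective. The relations \(H\zeta=0\) and
\(\zeta^2=11H^4\) force \(H^5=0\), so the source is spanned by
\(1,H,H^2,\zeta,H^3,H^4\). Ampleness of \(h\) gives
\(\delta=\int_Yh^4>0\), and hence \(\cl(h^j)\ne0\) for \(0\le j\le4\).
This settles every codimension but two. There, the intersection matrix
of \(h^2\) and \(z\) is
\[
\begin{pmatrix}\delta&0\\0&11\delta\end{pmatrix}.
\]
It is invertible, so \(\cl(h^2)\) and \(\cl(z)\) are linearly
independent.
\end{proof}

\section{The Beauville--Voisin conjecture and the Franchetta property}
\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:bv}]
The normal bundle of \(Y\) in \(G\) is \(\bigwedge^3\cU^\vee\), so
\(c(T_Y)=c(T_G|_Y)\,c(\bigwedge^3\cU^\vee)^{-1}\) is ambient. When the
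Picard number is one, \(\CH^1(Y)=\Q h\) is ambient too, because
\(H^1(Y,\cO_Y)=0\). Theorem~\ref{thm:main} then applies to every
polynomial in these classes. A very general \(Y_\sigma\) has Picard
number one by \cite[Theorem~2.2 and Corollary~2.7]{DV}.
\end{proof}

The second consequence drawn in \cite{Akazawa} is the \emph{Franchetta
property}, in the sense of \cite{FLV}, for the family
\(\mathcal Y\to B^\circ\).

\begin{corollary}[Akazawa]
Let \(\gamma\in\CH^*(\mathcal Y)\) and \(\sigma\in B^\circ\). If
\(\gamma|_{Y_\sigma}\) is homologically trivial, then it is zero.
\end{corollary}

\begin{proof}
The variety \(\mathcal Y\) is open in
\(\{(W,\sigma)\in G\times\bigwedge^3V^\vee\mid\sigma|_W=0\}\), which is
a vector bundle over \(G\). Hence \(\CH^*(G)\to\CH^*(\mathcal Y)\) is
onto, \(\gamma|_{Y_\sigma}\) is ambient, and Theorem~\ref{thm:main}
applies.
\end{proof}

\end{document}
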